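# Phantom crossing in the interacting dark sector: An exact criterion and stable holographic Ricci dark energy models

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when a dark energy fluid coupled to dark matter can cross $w=-1$. For general energy and momentum exchange we obtain a necessary and sufficient condition for the linear perturbations to have a finite and unique continuation. For a fluid with rest-frame sound speed $c_s$, the velocity-dependent force must vanish at the crossing and the energy transfer must satisfy $\rho_x\dot w=-(1+c_s^2)Q$. The second condition is automatic for an adiabatic fluid with $Q\neq0$, so the instability previously attributed to every crossing is absent in that case. We then classify the histories of adiabatic Ricci dark energy, $\rho_x=c^2R/2$, that are free of singularities and gradient instabilities, for two broad classes of couplings. All have $c^2\le1/2$, and those with $c^2<1/2$ must cross the divide. The earlier best-fit model with $c^2=1/2$ is gradient unstable. For every $c^2<1/2$ we construct two crossing models. The first obeys a linear bound uniform in wavenumber and time. The second satisfies the holographic relation at every point and is nonlinearly future stable for adiabatic data.

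## I. Introduction

Type Ia supernovae established that the cosmic expansion accelerates [1], and recent baryon acoustic oscillation data have renewed interest in dark energy (DE) whose equation of state (EoS) parameter $w$ passes through $-1$ [2]. An exchange of energy with dark matter (DM) is a natural setting for this possibility [3]. It can imitate a crossing even when the DE itself has $w>-1$ [4]. Here we ask whether the intrinsic EoS of the DE can cross.

The difficulty lies in the perturbations. For a separately conserved fluid or a single k-essence field there are no-go results [5]. Kunz and Sapone [6] traced the divergence to the DE rest frame. They showed that it disappears if the pressure perturbation is kept finite in another frame, and that a conserved barotropic fluid cannot cross consistently. In data analysis the fluid equations are often replaced by the parametrized post-Friedmann prescription [7]. Recent work includes a stable crossing with kinetic braiding and momentum exchange [8] and obstructions for shift-symmetric media [9]. Couplings can also cause large-scale instabilities of their own [10].

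The question is pressing for holographic DE with the Ricci cutoff, $\rho_x=c^2R/2$ [11], because its EoS cannot be chosen freely. Karwan and Thitapura [12] imposed this relation on the perturbed spacetime and found exponential growth on small scales, avoided only for $c^2=1/2$ with exactly adiabatic data. Del Campo et al. [13] reached the same value for an adiabatic fluid. Both works neglect interactions. Herrera, Hipólito-Ricaldi and Videla [14] included them. They concluded that any crossing destabilizes the matter perturbations, whatever the coupling, and again selected $c^2=1/2$. Interacting Ricci backgrounds, including some with a de Sitter future, are well known [15]. A recent observational study of the uncoupled model treats the perturbations through two limiting clustering prescriptions [16].

In this paper we replace the conclusion of Ref. [14] by an exact criterion, in which the interaction is decisive. We use it to classify the Ricci histories that avoid instabilities, and we prove the stability of explicit models that cross the divide. To our knowledge the criterion, the classification and the uniform bound of Sect. VII A are new. The use of a momentum density in place of a velocity follows Ref. [6].

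Sect. II contains the background equations and Sect. III the perturbation equations. Sect. IV treats the two sources of instability, the crossing and the short wavelengths. Sect. V introduces Ricci DE, and Sect. VI gives the classification. The stable models are constructed in Sect. VII, and Sect. VIII contains our conclusions.

## II. Background equations: energy exchange at the phantom divide

We take a flat expanding universe with pressureless DM ($m$) and DE ($x$), both of positive density, and set $8\pi G=1$. We write $p=w\rho_x$, $h_x=\rho_x+p$ and $h=\rho_m+h_x$. Then

$$3H^2=\rho=\rho_m+\rho_x,\quad \dot H=-\frac h2,\quad \dot\rho_m+3H\rho_m=Q,\quad \dot\rho_x+3Hh_x=-Q. \tag{1}$$

The squared adiabatic sound speed of the DE is denoted by $\sigma=\dot p/\dot\rho_x$.

A *crossing* is a time $t_*$ with $w=-1$ and $\dot w\ne0$. At such a time

$$h=\rho_m>0,\qquad \dot h_x=\rho_x\dot w,\qquad \dot\rho_x=-Q,\qquad \dot p=\rho_x\dot w+Q. \tag{2}$$

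Thus $\sigma$ diverges at $t_*$ if $Q_*=0$ and is finite otherwise.

## III. Perturbations of the interacting medium: general formalism

### A. Total fluid

We consider scalar modes with wavenumber $k\neq0$ and no anisotropic stress, and put $K=k^2/a^2$. Let $\phi$ be the lapse perturbation and $u_{Ai}=v_{A,i}$ for $A=m,x$. The total velocity is defined by $hv=\rho_mv_m+h_xv_x$, on intervals where $h>0$. The expansion scalars of the total flow and of the components are $\Theta$ and $\Theta_A$.

The transfer to the DM is $Q^\mu=Qu^\mu+\mathcal Q^\mu$, with $\mathcal Q^\mu u_\mu=0$ and $\mathcal Q_i=f_{,i}$. The standard balance equations are [17]

$$\dot{\delta\rho}_A-\dot\rho_A\phi+3H(\delta\rho_A+\delta p_A)+h_A\,\delta\Theta_A=\pm\,\delta Q, \tag{3}$$

$$(h_Av_A)^{\displaystyle\cdot}+3Hh_Av_A+h_A\phi+\delta p_A=\pm\,(Qv+f). \tag{4}$$

The upper sign refers to the DM, $h_m=\rho_m$, and $\delta\Theta_A=\delta\Theta-K(v_A-v)$.

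Let $\Delta_A$, $\Pi$ and $\vartheta$ be the gauge-invariant values of $\delta\rho_A$, $\delta p$ and $\delta\Theta$ in the comoving gauge $v=0$, and let $\Delta=\Delta_m+\Delta_x$. The sum of Eqs. (4) gives $\phi=-\Pi/h$. The sum of Eqs. (3) and the Raychaudhuri equation then become

$$\dot\Delta+3H\Delta+h\vartheta=0,\qquad \dot\vartheta+2H\vartheta+\frac\Delta2=\frac{K\Pi}{h}. \tag{5}$$

The Bardeen potential is $-\Delta/(2K)$.

### B. Two components: transfer and pressure terms

We introduce the DE velocity $U=v_x-v$ and the momentum density $J=h_xU=-\rho_m(v_m-v)$. The DM equations become

$$\dot\Delta_m+3H\Delta_m+\rho_m\vartheta+KJ+\frac{\dot\rho_m}{h}\Pi=\delta Q,\qquad \dot J+3HJ=-\frac{\rho_m}{h}\Pi-f. \tag{6}$$

We allow any smooth function $Q(\rho_m,\rho_x,\Theta,\Theta_m)$, so that

$$\delta Q=Q_{\rho_m}\Delta_m+Q_{\rho_x}\Delta_x+Q_\Theta\vartheta+Q_{\Theta_m}\left(\vartheta+KJ/\rho_m\right), \tag{7}$$

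where subscripts on $Q$ denote partial derivatives. For the force we take

$$f=\xi U-\lambda\Pi. \tag{8}$$

Transfer parallel to $u^\mu$, $u_m^\mu$ or $u_x^\mu$ corresponds to $\lambda=0$ and $\xi=0$, $-Qh_x/\rho_m$ or $Q$, respectively. A drag contributes to $\xi$. The function $\lambda$ is the fraction of the pressure force passed on to the DM.

In the DE rest frame we let $\delta p=\alpha_x\delta\rho_x+\alpha_m\delta\rho_m$. In the comoving gauge this reads

$$\Pi=P+NU,\qquad P=\alpha_x\Delta_x+\alpha_m\Delta_m,\qquad N=\alpha_x\dot\rho_x+\alpha_m\dot\rho_m-\dot p. \tag{9}$$

The usual fluid has $\alpha_m=0$ and $\alpha_x=c_s^2$. It is adiabatic if $c_s^2=\sigma$, in which case $N\equiv0$.

The background and the functions $\xi,\lambda,\alpha_x,\alpha_m$ are assumed smooth in time and independent of $k$. Equations (5)–(9) form a closed system for $X=(\Delta_m,\Delta_x,\vartheta,J)$.

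## IV. Sources of instability: the crossing and the short wavelengths

### A. Continuation through $w=-1$

The factor $1/h_x$ enters only through $U=J/h_x$. The system therefore has the form

$$\dot X=\mathsf A X+b\,\frac{J}{h_x},\qquad b=\left(-\frac{\dot\rho_mN}{h},\ \frac{\dot\rho_mN}{h},\ \frac{KN}{h},\ -\Big(\frac{\rho_m}{h}-\lambda\Big)N-\xi\right), \tag{10}$$

with a smooth matrix $\mathsf A$. Let $\tau=t-t_*$, let $b_J$ be the last component of $b$, and define

$$s=\frac{b_J}{\dot h_x}\bigg|_*=-\frac{(1-\lambda)N+\xi}{\rho_x\dot w}\bigg|_*. \tag{11}$$

The trace of the coefficient matrix is $s/\tau+O(1)$. By Liouville's formula, on either side of $t_*$ the determinant of a fundamental matrix is $|\tau|^s$ times a function with a finite nonzero limit. There are four cases.

(i) $b_*=0$, which is equivalent to $N_*=\xi_*=0$. The zero of $h_x$ is simple, so $b/h_x$ is smooth. Every solution extends smoothly and uniquely through $t_*$.

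(ii) $s<0$. The determinant diverges, so some solution is unbounded.

(iii) $s=0$ and $b_*\ne0$. Now $b_J/h_x$ is smooth. If all solutions were bounded, $\dot J$ would be bounded and $J$ would have a limit $J_*$. Since the determinant does not tend to zero, $J_*\neq0$ for some solution. Any component with $b_{i*}\ne0$ then diverges as $(b_{i*}J_*/\dot h_{x*})\ln|\tau|$, a contradiction. Again some solution is unbounded.

(iv) $s>0$. Here $b_J\ne0$ near $t_*$, and we replace the first three components of $X$ by $Z_i=X_i-(b_i/b_J)J$. This gives

$$\dot Z=O(|Z|+|J|),\qquad \dot J=\frac s\tau J+L,$$

where $L$ is linear in $X$ with smooth coefficients. As $t_*$ is approached from either side, the term $sJ/\tau$ reduces $|J|$. Gronwall's inequality therefore bounds $|Z|^2+J^2$, and $Z$ has a limit. Moreover,

$$J(\tau)=\Big(\frac{\tau}{\tau_0}\Big)^sJ(\tau_0)+\int_{\tau_0}^\tau\Big(\frac\tau y\Big)^sL(y)\,dy. \tag{12}$$

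Hence $J\to0$, and for $s>1$ also $J/\tau\to L(0)/(1-s)$.

In this last case the solutions on $\tau>0$ form a four-dimensional space, while their limits lie in the three-dimensional space $J=0$. Some nonzero solution thus has limit zero, and it can be added to any continuation. For $s>1$ it also has $U\to0$, so continuity of the velocity does not remove the ambiguity.

We have obtained the following.

**Result 1.** *Every solution $X$ has exactly one continuous continuation through a crossing if and only if*

$$N_*=0\qquad\text{and}\qquad\xi_*=0. \tag{13}$$

*The continuation is then smooth, and we call the crossing regular. If Eq. (13) fails and $s\le0$, all solutions outside a proper subspace are unbounded. If it fails and $s>0$, $X$ stays finite but its past does not determine its future.*

For the usual fluid with $\lambda=0$, Eqs. (2), (9) and (11) give

$$s=1+\frac{(1+c_s^2)Q-\xi}{\rho_x\dot w}\bigg|_*,\qquad N_*=0\iff\rho_x\dot w=-(1+c_s^2)\,Q\ \text{ at }t_*. \tag{14}$$

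Without interaction $s=1$. This is the case of Ref. [6], where $U$ diverges logarithmically unless $c_s=0$; in that exception continuity of $U$ can be added as a matching rule.

With interaction, Eq. (14) shows that the energy flow must drive a regular crossing. For $c_s^2\ge0$, a downward crossing needs $Q_*>0$ and an upward one needs $Q_*<0$. Transfer parallel to $u_x^\mu$ never allows a regular crossing, because $\xi_*=Q_*=0$ would force $\dot w=0$.

Reference [14] uses adiabatic DE, and its example has $f=0$ and $Q_*\ne0$. Equation (13) holds there, so the matter density, the matter velocity and the potential are all smooth at $w=-1$.

The disagreement can be located. When Eqs. (4) are written as equations for $h_A(\dot v_A+\phi)$, their transfer terms are $f+Q(v-v_m)$ and $-f-Q(v-v_x)$. These add up to $Q(v_x-v_m)$, whereas Ref. [14] takes them to be opposite. The omission adds a singular term $-QJ/h_x$ to $\dot J$. This is the pole that remains in the equation for the relative perturbation in that work.

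At a regular crossing $U$ still has a pole if $J_*\ne0$. The DE then has no rest frame at that instant, as in two-field models [5, 6], although its linearized stress tensor is smooth. The model of Sect. VII B removes this feature as well.

### B. Effective sound speed

Consider a compact time interval containing no crossings, or only regular ones. With $j=KJ$ and $\mathcal X=(\Delta_m,\Delta_x,\vartheta,j)$, the system reads

$$\dot{\mathcal X}=(\mathsf M+K^{-1}\mathsf M_1)\mathcal X+KP\,n,\qquad n=\left(0,\,0,\,\frac1h,\,\lambda-\frac{\rho_m}h\right), \tag{15}$$

where $\mathsf M$ and $\mathsf M_1$ are smooth and independent of $k$. By Eqs. (5)–(7), the first two components of $\mathsf Mn$ are $-\mu$ and $\mu-1$, with

$$\mu=\lambda\left(1-\frac{Q_{\Theta_m}}{\rho_m}\right)-\frac{Q_\Theta}{h}. \tag{16}$$

Writing $P=\ell\mathcal X$, we have $\ell n=\dot\ell n=0$ and $\ell\mathsf Mn=-c_e^2$, where

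$$c_e^2=(1-\mu)\,\alpha_x+\mu\,\alpha_m. \tag{17}$$

Suppose that $c_e^2\neq0$ throughout the interval, and define

$$W=(\dot\ell+\ell\mathsf M)\mathcal X,\qquad z_1=\alpha_m\Delta_x-\alpha_x\Delta_m,\qquad z_2=j+(\rho_m-\lambda h)\vartheta.$$

The linear forms $P,z_1,z_2$ are independent and vanish on $n$, while $W$ does not vanish on $n$. So $(P,W,z_1,z_2)$ are smooth coordinates, independent of $k$.

Put $\Gamma=|c_e|k/a$, $Y=\Gamma P$ and $E=Y^2+W^2+|z|^2$. For $k\ge k_0>0$, Eq. (15) gives

$$\dot Y=\Gamma W+O(\sqrt E),\qquad \dot W=-\operatorname{sgn}(c_e^2)\,\Gamma Y+O(\sqrt E),\qquad \dot z=O(\sqrt E), \tag{18}$$

uniformly in $k$. If $c_e^2>0$, the terms containing $\Gamma$ cancel in $\dot E$. Then $|\dot E|\le CE$ with $C$ independent of $k$.

If $c_e^2<0$, let $y_\pm=(W\pm Y)/\sqrt2$ and $F=y_+^2-y_-^2-|z|^2$. While $F>0$ we have $E\le2y_+^2$, so for $\Gamma>C$

$$\dot F\ge2\Gamma(y_+^2+y_-^2)-CE\ge2(\Gamma-C)F.$$

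Data with only $y_+\neq0$ have $F=E$ initially, and $E\ge F$ afterwards. This proves the following.

**Result 2.** *If $c_e^2>0$, the amplification of $\sqrt E$ over the interval is bounded uniformly for $k\geq k_0$. If $c_e^2<0$, then for large $k$ some solutions are amplified by at least a constant times $\exp\left(k\int|c_e|\,dt/a\right)$, and the initial value problem is ill posed.*

## V. Ricci dark energy: backgrounds and couplings

The Ricci prescription is $\rho_x=c^2R/2=3c^2(2H^2+\dot H)$ [11]. The trace of the Einstein equations is $R=\rho-3p$. With $\kappa=2/c^2-1$ we obtain

$$\rho=(1+\kappa)\rho_x+3p,\qquad\text{that is,}\qquad p=\frac{\rho_m-\kappa\rho_x}{3}. \tag{19}$$

The range $c^2\le1/2$ corresponds to $\kappa\ge3$. We define

$$g=\frac1{1+\kappa+3\sigma},\qquad \eta=\sigma g.$$

Differentiating Eq. (19) and using $\dot\rho=-3Hh$ gives

$$\dot\rho_x=-3Hgh,\qquad \dot\rho_m=-3H(1-g)h,\qquad \dot h=-3H(1+\eta)h, \tag{20}$$

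$$Q=3Hq,\qquad q=gh-h_x. \tag{21}$$

Conversely, take any function $\sigma(\rho_x)\ge0$ and define $Q$ by Eq. (21). Equations (1) and (19) then give $\dot\rho_x=-3Hgh$ and $\dot p=\sigma\dot\rho_x$. The couplings can thus be labelled by the sound speed they produce.

For constant $\sigma$ the coupling belongs to the linear class studied in Ref. [15]:

$$q=b_1\rho_m+b_2\rho_x,\qquad b_1=\frac{4g-1}{3},\qquad b_2=\frac{(\kappa-3)(1-g)}{3}. \tag{22}$$

With a constant $\Lambda$ and $\tilde\rho\propto a^{-3(1+\eta)}$, the solution is

$$\rho=\Lambda+\tilde\rho,\quad p=-\Lambda+\eta\tilde\rho,\quad \rho_x=2c^2\Lambda+g\tilde\rho,\quad \rho_m=(1-2c^2)\Lambda+(1-g)\tilde\rho, \tag{23}$$

$$h_x=(1+\sigma)g\tilde\rho-(1-2c^2)\Lambda. \tag{24}$$

For $c^2<1/2$ and $\sigma,\Lambda,\tilde\rho>0$, both densities are positive and there is exactly one crossing.

## VI. Perturbations of interacting Ricci dark energy: the admissible histories

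### A. Adiabatic dark energy

We first take $\delta p=\sigma\,\delta\rho_x$, as in Refs. [13, 14], so that $c_e^2=(1-\mu)\sigma$. We set $\lambda=0$ and consider the two classes

$$Q=\Theta\,q(\rho_m,\rho_x)\qquad\text{and}\qquad Q=Q(\rho_m,\rho_x,\Theta_m), \tag{25}$$

with arbitrary smooth functions. The first contains the coupling of Ref. [14] and has

$$1-\mu=1+\frac qh=\frac1h\left(\rho_m-\frac{\dot\rho_x}{3H}\right).$$

The second has $\mu=0$. In both classes $\mu<1$ whenever $h>0$ and $\dot\rho_x<0$.

Suppose that $h>0$ and $\dot\rho_x<0$ at some $a_i$, as in a matter era. Suppose also that $p<0$ at some $a\ge a_i$, as acceleration requires. We call the history *admissible* if, for all $a_i\le a<\infty$, the densities are positive, $\sigma$ is smooth and $c_e^2\ge0$.

Let $[a_i,a_1)$ be the largest interval on which $h>0$ and $\dot\rho_x<0$. On it admissibility gives $\sigma\ge0$, hence $0\le\eta<1/3$. By Eq. (20),

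$$(a_i/a)^4\le h/h_i\le(a_i/a)^3. \tag{26}$$

If $a_1$ were finite, $h$ and $g$ would be positive there. Then $\dot\rho_x=-3Hgh<0$ at $a_1$, contradicting maximality. Therefore $a_1=\infty$ and $h\to0$.

Since $\dot p=\sigma\dot\rho_x\le0$, the pressure eventually stays below a negative constant. The decreasing density $\rho=h-p$ consequently tends to some $\Lambda>0$, and $p\to-\Lambda$. Equation (19) gives

$$\rho_x\to2c^2\Lambda,\qquad \rho_m\to(1-2c^2)\Lambda,\qquad w\to-\frac1{2c^2}. \tag{27}$$

Positivity of $\rho_m$ requires $c^2\le1/2$. Furthermore $\dot h_x=(1+\sigma)\dot\rho_x<0$ and $h_x\to-(1-2c^2)\Lambda$. For $c^2<1/2$, an initially positive $h_x$ therefore has exactly one zero, which is simple.

Conversely, let $c^2\le1/2$ and let $\sigma(\rho_x)$ be any smooth positive function. Take $Q=\Theta q$ or $Q=\Theta_mq$, with $q$ from Eq. (21). By Eq. (20) both densities decrease strictly to the limits (27), so they stay positive, and $c_e^2>0$. Since $N\equiv0$, the crossing is regular for transfer parallel to $u^\mu$ or $u_m^\mu$.

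**Result 3.** *For the couplings (25), admissible histories exist if and only if $c^2\le1/2$. Each is given by Eqs. (20) and (21) with $\sigma\ge0$ and tends to the de Sitter state (27), and every smooth positive $\sigma(\rho_x)$ occurs. If $c^2<1/2$ and initially $w>-1$, the DE crosses the phantom divide exactly once.*

In particular the range $c^2>1/2$, in which Eq. (19) keeps $w>-1$ at all times, contains no admissible history.

### B. Comparison with the earlier best fits

With $r=\rho_m/\rho_x$ and $q_m=Q/(3H\rho_m)$, Eqs. (1) and (19) give

$$\sigma=\frac{(3-\kappa)w-(1+\kappa)\,rq_m}{3(1+w+rq_m)},\qquad w=\frac{r-\kappa}{3}. \tag{28}$$

Reference [14] takes $q_m=(\beta_1r+\beta_2)/(1+r)$ and reports two best fits with present ratio $r_0=1/3$.

The first has $\beta_1=-0.05$, $\beta_2=0.18$ and $w_0=-0.95$. Its crossing, at $r\simeq0.183$, is regular and has $\sigma\simeq0.91$. The model does become singular, but later. At $r\simeq0.125$ one has $\dot\rho_x=0$, and $\sigma$ has a pole.

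The second was proposed as the stable model. It has $c^2=1/2$, for which

$$\sigma=-\frac{4q_m}{1+3q_m},\qquad c_e^2=\left(1+\frac{3q_m}{4}\right)\sigma. \tag{29}$$

Admissibility then requires $-1/3<q_m\le0$, so any flow of energy from DE to DM is unstable. The fitted values $\beta_1=-0.03$ and $\beta_2=0.22$ give $q_m=0.1575$ and $c_e^2\simeq-0.48$ today. By Result 2, short waves grow at the rate $0.69\,k/a$. The condition $c^2=1/2$ therefore does not make this model stable.

### C. The holographic relation in the perturbed spacetime

If $\rho_x=c^2R/2$ is imposed at every point, as in Ref. [12], Eq. (19) holds for the perturbations too. Then $\alpha_m=1/3$, $\alpha_x=-\kappa/3$ and $N\equiv0$. A crossing is regular exactly when $\xi_*=0$, and

$$c_e^2=\frac{(1+\kappa)\mu-\kappa}{3}>0\iff\mu>1-\frac{c^2}{2}. \tag{30}$$

For $\mu=0$ we recover the instability of Ref. [12], with $c_e^2=-\kappa/3$.

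An interaction can remove this instability without changing the background. The term $B(\rho)\,(\Theta-\sqrt{3\rho})$ vanishes in a flat homogeneous universe, and adding it to $Q$ shifts $\mu$ by $-B/h$. (Energy exchange confined to the perturbations is also studied in Ref. [18].) While $h>0$ the density $\rho$ is monotonic, so $B$ can be chosen to give any smooth $c_e^2(t)$ in $(0,1]$.

With $\xi=0$, every Ricci background therefore has a covariant completion with regular crossings and no gradient instability, as long as $h>0$. The restriction in Result 3 belongs to the adiabatic fluid with the couplings (25).

## VII. Avoiding instabilities: two models that cross the divide

Results 1 and 2 concern finite time intervals, and they do not exclude large-scale instabilities such as those of Ref. [10]. We now control all scales and the whole future. We use the background (23), with any $c^2<1/2$ and any constant $\sigma>0$, so that $0<\eta<1/3$.

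### A. Geodesic dark matter: a bound on all scales

Take adiabatic DE and $Q^\mu=q\,\Theta_mu_m^\mu$, with $q$ from Eq. (22). Then $c_e^2=\sigma$, so sound is not superluminal if $\sigma\le1$.

The DM is geodesic, and in the gauge $v_m=0$ Eq. (4) gives $\phi=0$. In this gauge let $D_A=\delta\rho_A$, $\theta=\delta\Theta_m$ and $M=h_xv_x$. Equations (3) and (4) and the Raychaudhuri equation for the DM give

$$\begin{aligned}
&\dot D_m+3HD_m+(1-g)h\,\theta=3H(b_1D_m+b_2D_x),\\
&\dot D_x+3H(1+\sigma)D_x+gh\,\theta-KM=-3H(b_1D_m+b_2D_x),\\
&\dot M+3HM+\sigma D_x=0,\\
&\dot\theta+2H\theta+\tfrac12\left[D_m+(1+3\sigma)D_x\right]=0,
\end{aligned} \tag{31}$$

where we used $\rho_m-q=(1-g)h$ and $h_x+q=gh$. We rescale the variables as

$$\delta_m=\frac{D_m}{(1-g)h},\qquad\delta_x=\frac{D_x}{gh},\qquad V=\frac{M}{gh}.$$

By Eq. (23), the ordinary density contrasts satisfy $|D_A|/\rho_A\le(1+\eta)|\delta_A|$. Using Eqs. (20) and (22) we find

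$$\begin{aligned}
\dot\delta_m&=-\theta-\gamma_mH(\delta_m-\delta_x),\\
\dot\delta_x&=-\theta+KV+\gamma_xH(\delta_m-\delta_x),\\
\dot V&=3\eta HV-\sigma\delta_x,\\
(a^2\theta)^{\displaystyle\cdot}&=-\tfrac12a^2h\left[(1-g)\delta_m+(1+3\sigma)g\,\delta_x\right],
\end{aligned} \tag{32}$$

with

$$\gamma_m=(\kappa-3)g,\qquad\gamma_x=(1-g)(\kappa-3+3\sigma).$$

Both constants are positive because $c^2<1/2$. The coupling that drives the crossing thus also damps the relative perturbation $\delta_m-\delta_x$.

Let $\omega_m=\gamma_x/(\gamma_m+\gamma_x)$ and $\omega_x=1-\omega_m$, and define the amplitude $\mathcal A\geq0$ by

$$\mathcal A^2=\omega_m\delta_m^2+\omega_x\left(\delta_x^2+\frac{KV^2}{\sigma}\right). \tag{33}$$

When we differentiate, the terms $KV\delta_x$ cancel. Since $\omega_m\gamma_m=\omega_x\gamma_x$ and $\dot K=-2HK$,

$$\mathcal A\dot{\mathcal A}=-\theta\,(\omega_m\delta_m+\omega_x\delta_x)-H\omega_m\gamma_m(\delta_m-\delta_x)^2-H(1-3\eta)\,\omega_x\frac{KV^2}{\sigma}. \tag{34}$$

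The last two terms are nonpositive. The Cauchy–Schwarz inequality, applied to Eq. (34) and to the last of Eqs. (32), gives

$$\dot{\mathcal A}\le|\theta|,\qquad\left|(a^2\theta)^{\displaystyle\cdot}\right|\le\frac{\mathcal G}{2}a^2h\,\mathcal A,\qquad \mathcal G^2=\frac{(1-g)^2}{\omega_m}+\frac{(1+3\sigma)^2g^2}{\omega_x}. \tag{35}$$

The wavenumber has dropped out. Integrating twice from any initial time $t_i$ yields

$$\mathcal A(t)\le \mathcal A_i+a_i^2|\theta_i|\int_{t_i}^t\frac{dt'}{a^2}+\frac{\mathcal G}{2}\int_{t_i}^tdt'\,(a^2h\mathcal A)(t')\int_{t'}^t\frac{dt''}{a^2}. \tag{36}$$

The kernel is nonnegative, so $\mathcal A\le y$, where $y$ solves Eq. (36) with equality. Equivalently,

$$\ddot y+2H\dot y=\frac{\mathcal G}{2}\,h\,y,\qquad y(t_i)=\mathcal A_i,\qquad\dot y(t_i)=|\theta_i|. \tag{37}$$

Finally, $H\ge H_\infty=\sqrt{\Lambda/3}$ implies $\int_{t'}^\infty dt/a^2\le1/[2H_\infty a^2(t')]$. Gronwall's inequality and $h=-2\dot H$ then give

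$$\mathcal A(t)\le\left(\mathcal A_i+\frac{|\theta_i|}{2H_\infty}\right)\exp\left[\frac{\mathcal G\,(H_i-H_\infty)}{2H_\infty}\right]. \tag{38}$$

**Result 4.** *For every $c^2<1/2$ and $\sigma>0$ this model crosses the phantom divide. For all wavenumbers and all initial data, adiabatic or not, the amplitude $\mathcal A$ is bounded by the solution of the scale-independent equation (37). It satisfies Eq. (38) for all $t\ge t_i$.*

At high redshift the growing solution of Eq. (37) is $y\propto a^\zeta$, with $2\zeta^2+(1-3\eta)\zeta=3\mathcal G(1+\eta)$. As $\sigma\to0$ we have $\omega_m\to1-g$, $\omega_x\to g$ and $\mathcal G\to1$. Equation (37) then becomes the growth equation of $\Lambda$CDM.

For example, $c^2=0.4$ and $\sigma=0.01$ give $\eta\simeq0.002$ and $\mathcal G\simeq1.006$. If $\Lambda$ is $70\%$ of the present density, Eq. (24) places the crossing at redshift $0.32$. A crossing in the past is therefore compatible with linear stability.

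### B. A common velocity: beyond linear order

We now impose Eq. (19) at every point and let both components share the velocity $u^\mu$. We fix constants $\Lambda>0$ and $\nu>0$, and supplement the Einstein equations with

$$\nabla_\mu(\rho_mu^\mu)=\Theta\,(gh-h_x+\nu\Sigma),\qquad\Sigma=\rho_x-2c^2\Lambda-g(\rho-\Lambda). \tag{39}$$

The background (23) has $\Sigma=0$. The force on the DM is $\rho_mu^\alpha\nabla_\alpha u^\mu$, which corresponds to $\lambda=\rho_m/h$ and $\xi=0$. Equations (16) and (30) give $\mu=1-g$ and $c_e^2=\eta>0$.

Even if a relative momentum is allowed at linear order, Eqs. (3) and (6) give

$$\dot J+3HJ=0,\qquad\dot{\delta\Sigma}+3\nu H\,\delta\Sigma=KJ. \tag{40}$$

Hence $J\propto a^{-3}$ and $\delta\Sigma\to0$ for every $k$. In the uncoupled model it is the relative perturbations that grow exponentially [12].

At the nonlinear level, Eq. (39) and total energy conservation give

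$$u^\mu\nabla_\mu\rho_x=-\Theta(gh+\nu\Sigma),\qquad u^\mu\nabla_\mu\rho=-\Theta h,\qquad u^\mu\nabla_\mu\Sigma=-\nu\Theta\Sigma. \tag{41}$$

The adiabatic condition $\Sigma=0$ is therefore preserved exactly. It implies Eqs. (23) and (24) at every point, with $\tilde\rho=\rho-\Lambda$ now inhomogeneous. The field equations become the Einstein–Euler equations with cosmological constant $\Lambda$ and fluid pressure $\eta\tilde\rho$. Conversely, any solution of those equations with $\tilde\rho>0$ defines a solution of our model through Eq. (23). Such redistributions of a given stress tensor between dark components are familiar [19].

We can now apply a theorem of Speck [20]. For $\Lambda>0$ and $0<\eta<1/3$, consider Einstein–Euler data on a three-torus that satisfy the constraints and are sufficiently close, in a Sobolev norm of high enough order, to flat homogeneous data of positive density. Their development is future causally geodesically complete and stays close to the background. The fluid density remains positive and decays at the background rate.

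Our range $0<\sigma<\infty$ corresponds exactly to $0<\eta<1/3$. Since $\tilde\rho\to0$, Eq. (24) shows that $h_x$ becomes negative on every worldline.

**Result 5.** *For every $c^2<1/2$ and $\sigma>0$, the model (39) satisfies $\rho_x=c^2R/2$ exactly and has no gradient instability. It is nonlinearly future stable under small adiabatic perturbations on a three-torus. If $w>-1$ initially, every fluid worldline passes into $w<-1$, with regular metric, densities and velocity.*

For adiabatic data this model is gravitationally identical to a single fluid with a cosmological constant. The model of Sect. VII A, which has two independent velocities, is not.

## VIII. Conclusions

Whether a phantom crossing is singular depends on the interaction. The linear perturbations continue uniquely and finitely exactly when $N_*=\xi_*=0$. For a fluid with rest-frame sound speed $c_s$, the first condition is $\rho_x\dot w=-(1+c_s^2)Q$. When the criterion fails, the exponent (11) decides between divergence and loss of uniqueness. Stability at short wavelengths is a separate question, governed by the effective sound speed (17).

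For adiabatic Ricci DE with the couplings (25), the single value $c^2=1/2$ of Ref. [14] is replaced by the full range $c^2\le1/2$. Below the endpoint a crossing is required. At the endpoint, energy may flow only from DM to DE, which excludes the earlier best fit. For every $c^2<1/2$ we have given one crossing model bounded on all scales at linear order, and another that is nonlinearly future stable for adiabatic data.

These results have limits. As in Ref. [14], baryons and radiation are omitted. We have not treated crossings with $\dot w=0$, nor proved well-posedness where $c_e^2=0$. The first model is a classical linear description, for which we have not supplied an action. We have made no fit to data, and the observational viability of both models remains to be tested.

## References

[1] A. G. Riess et al., Astron. J. **116**, 1009 (1998); S. Perlmutter et al., Astrophys. J. **517**, 565 (1999).

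[2] DESI Collaboration, arXiv:2503.14738.

[3] L. Amendola, Phys. Rev. D **62**, 043511 (2000); B. Wang, E. Abdalla, F. Atrio-Barandela and D. Pavón, arXiv:1603.08299.

[4] S. Das, P. S. Corasaniti and J. Khoury, Phys. Rev. D **73**, 083509 (2006); E. Abdalla et al., arXiv:2605.20060.

[5] A. Vikman, Phys. Rev. D **71**, 023515 (2005); W. Hu, Phys. Rev. D **71**, 047301 (2005); J.-Q. Xia, Y.-F. Cai, T.-T. Qiu, G.-B. Zhao and X. Zhang, Int. J. Mod. Phys. D **17**, 1229 (2008).

[6] M. Kunz and D. Sapone, Phys. Rev. D **74**, 123503 (2006).

[7] W. Fang, W. Hu and A. Lewis, arXiv:0808.3125; Y.-H. Li, J.-F. Zhang and X. Zhang, Phys. Rev. D **90**, 063005 (2014).

[8] M. C. Pookkillath and S. Tsujikawa, arXiv:2607.26447.

[9] J. Beltrán Jiménez, L. J. Garay, E. Jensko and M. Pérez Garrote, arXiv:2611.05560.

[10] J. Valiviita, E. Majerotto and R. Maartens, JCAP **07**, 020 (2008).

[11] C. Gao, F. Wu, X. Chen and Y.-G. Shen, Phys. Rev. D **79**, 043511 (2009).

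[12] K. Karwan and T. Thitapura, JCAP **01**, 017 (2012).

[13] S. del Campo, J. C. Fabris, R. Herrera and W. Zimdahl, Phys. Rev. D **87**, 123002 (2013).

[14] R. Herrera, W. S. Hipólito-Ricaldi and N. Videla, arXiv:1607.01806.

[15] L. P. Chimento, M. Forte and M. G. Richarte, arXiv:1206.0179; M. Bouhmadi-López, A. Errahmani, T. Ouali and Y. Tavakoli, arXiv:1707.07200.

[16] M. Gonzalez-Espinoza, M. Cruz and J. Saavedra, arXiv:2612.47282.

[17] H. Kodama and M. Sasaki, Prog. Theor. Phys. Suppl. **78**, 1 (1984); K. A. Malik, D. Wands and C. Ungarelli, Phys. Rev. D **67**, 063516 (2003).

[18] M. G. Richarte, L. F. Guimarães, S. J. Landau and M. Leizerovich, arXiv:2611.14556.

[19] M. Kunz, Phys. Rev. D **80**, 123001 (2009); D. Wands, J. De-Santiago and Y. Wang, Class. Quantum Grav. **29**, 145017 (2012).

[20] J. Speck, Selecta Math. **18**, 633 (2012), arXiv:1102.1501.
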